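\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\title[An elementary approach to QHD with point vortices]{An elementary approach to the two-dimensional QHD system with point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q40; Secondary: 76Y05, 35Q35.}
\keywords{Quantum hydrodynamics, global existence, quantized vortices, wave function lifting}

\begin{document}

\begin{abstract}
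We give a short proof of the theorem of Antonelli, Marcati and Zheng on global finite energy weak solutions to the planar Quantum Hydrodynamics (QHD) system with quantized point vortices. The main step is to produce a wave function from the initial data. We integrate each component of the velocity in its own variable and observe that the two resulting phases can be made to agree modulo $2\pi$. The construction is explicit and treats infinitely many vortices at once. It uses neither the continuity of the density nor any information on the vacuum. We also recover the existence of regular weak solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Superfluids and Bose--Einstein condensates are commonly described by a compressible Euler system with a third order dispersive correction, known as the quantum hydrodynamic (QHD) system. In the plane it reads
\begin{equation}\label{eq:QHD}
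\left\{\begin{aligned}
&\d_t\rho+\diver J=0,\\
&\d_tJ+\diver\left(\frac{J\otimes J}{\rho}\right)+\nabla p(\rho)=\frac12\rho\nabla\left(\frac{\Delta\sqrt\rho}{\sqrt\rho}\right).
\end{aligned}\right.
\end{equation}
Here $\rho\ge0$ is the mass density and $J$ is the momentum density. We fix $1<\gamma<\infty$, on which all constants may depend, and take as pressure and internal energy
\[
p(\rho)=\frac{\gamma-1}{\gamma}\rho^\gamma,\qquad f(\rho)=\frac1\gamma\rho^\gamma .
\]
Since the density may vanish, one works with the \emph{hydrodynamic state} $(\sqrt\rho,\Lambda)$, where $J=\sqrt\rho\Lambda$. The mass and the energy are then
\[
M(t)=\int_{\R^2}\rho\,dx,\qquad E(t)=\int_{\R^2}e\,dx,\qquad e=\frac12|\nabla\sqrt\rho|^2+\frac12|\Lambda|^2+f(\rho).
\]

The Madelung transform \cite{Mad}, $\rho=|\psi|^2$ and $J=\IM(\bar\psi\nabla\psi)$, formally takes solutions of a nonlinear Schr\"odinger (NLS) equation to solutions of \eqref{eq:QHD}. Antonelli and Marcati \cite{AM1,AM2} justified this at the level of finite energy, and so solved the Cauchy problem for data that come from a wave function $\psi_0\in H^1$. To start from hydrodynamic data one has to construct $\psi_0$. This \emph{wave function lifting} was carried out by Antonelli, Marcati and Zheng, on the line in \cite{AMZ1} and for planar data with point vortices in \cite{AMZ2}. Our aim is to give a simpler proof of the planar result.

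\subsection{Global weak solutions with point vortices}

We say that a velocity field $v$ has \emph{quantized vorticity} if
\begin{equation}\label{eq:QV}
v\in L^1_{loc}(\R^2;\R^2),\qquad \nabla\wedge v:=\d_1v_2-\d_2v_1=2\pi\sum_{\alpha\in\mathcal A}k_\alpha\delta_{x_{(\alpha)}},\quad k_\alpha\in\Z,
\end{equation}
in the sense of distributions, where each bounded set contains finitely many of the points $x_{(\alpha)}$. Weak solutions are defined in Definition \ref{def:weak} below.

\begin{thm}[Finite energy weak solutions]\label{thm:glob}
Let $(\sqrt{\rho_0},\Lambda_0)$ satisfy
\[
\|\sqrt{\rho_0}\|_{H^1(\R^2)}+\|\Lambda_0\|_{L^2(\R^2)}\le M_1,
\]
and suppose that $\Lambda_0=\sqrt{\rho_0}\,v_0$, where $v_0$ has quantized vorticity. Then \eqref{eq:QHD} has a global finite energy weak solution with data $\rho_0$ and $J_0=\sqrt{\rho_0}\Lambda_0$. For every $t\ge0$ it satisfies $E(t)=E(0)$ and
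\[
\|\sqrt\rho(t)\|_{H^1(\R^2)}+\|\Lambda(t)\|_{L^2(\R^2)}\le C(M_1).
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 1]{AMZ2}. There $\rho_0$ is continuous, its zeros are the points $x_{(\alpha)}$, these points are uniformly separated, and $v_0=J_0/\rho_0$ is a Radon measure obeying the curl identity in \eqref{eq:QV}. A uniformly separated set is locally finite and Lebesgue null, so $\Lambda_0=\sqrt{\rho_0}\,v_0$ a.e., and a function defines a Radon measure exactly when it is locally integrable. Nor could the measure carry an additional atom $c\,\delta_z$ at a vacuum point $z$. Indeed, testing the curl identity with $\eps\eta((x-z)/\eps)$ and letting $\eps\to0$ gives $c\wedge\nabla\eta(0)=0$ for every test function $\eta$.
\end{rem}

The companion result on regular solutions also has a short proof.

\begin{thm}[Regular weak solutions]\label{thm:glob2}
In the setting of Theorem \ref{thm:glob}, suppose also that $\rho_0$ is continuous, that $V=\{\rho_0=0\}$ is locally finite, that $\Delta\rho_0,\diver J_0\in L^1_{loc}(\R^2)$, and that
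\begin{equation}\label{eq:M2}
\Big\|\Delta\sqrt{\rho_0}-\frac{|\Lambda_0|^2}{\sqrt{\rho_0}}\Big\|_{L^2(\R^2\setminus V)}+\Big\|\frac{\diver J_0}{\sqrt{\rho_0}}\Big\|_{L^2(\R^2\setminus V)}\le M_2 .
\end{equation}
Then, for the solution constructed in Theorem \ref{thm:glob}, there is a function $\lambda$ that vanishes on $\{\rho=0\}$ and satisfies
\begin{equation}\label{eq:lambda}
\sqrt\rho\,\lambda=-\frac14\Delta\rho+e+p(\rho).
\end{equation}
Moreover, for every $T<\infty$ and a.e. $t\in(0,T)$,
\[
\|\d_t\sqrt\rho\|_{L^2}+\|\lambda\|_{L^2}+\|\rho\|_{H^2}+\|J\|_{H^1}+\|\sqrt e\|_{H^1}\le C(T,M_1,M_2).
\]
\end{thm}

In \cite[Theorem 3]{AMZ2} the bound \eqref{eq:M2} is imposed on each coordinate direction separately. Adding the two bounds gives \eqref{eq:M2} with $2M_2$, so that theorem is covered as well. We do not revisit the three-dimensional, radial, dispersive and stability results of \cite{AMZ2}.

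\subsection{The method and related work}

In the presence of a vortex there is no phase $S$ with $\nabla S=v$. There are, however, two functions $S_1,S_2$ with
\begin{equation}\label{eq:phases}
\d_1S_1=v_1,\qquad \d_2S_2=v_2,\qquad S_2-S_1\in2\pi\Z\quad\text{a.e.}
\end{equation}
They define the same wave function $\psi=\sqrt\rho\,e^{iS_1}=\sqrt\rho\,e^{iS_2}$. We differentiate the first expression in $x_1$ and the second in $x_2$, and this shows that $\psi\in H^1$.

We know of three earlier ways to obtain the lifting. In \cite{AMZ2} the velocity is mollified and integrated along curves that avoid the vortices. One then takes a weak-$*$ limit of the phase factors and estimates difference quotients near the vacuum, using the continuity of $\rho$. Bianchini \cite{Bia} characterizes liftable states by the integrality of the circulation along almost every loop of every test plan. His theorem does not need $v\in L^1_{loc}$ and is more general than our Proposition \ref{prop:lift}. His planar argument is the closest to ours, since it integrates along horizontal and vertical segments; it then discards exceptional curves and matches local constructions. The third way is classical in Ginzburg--Landau theory. One subtracts from $v$ the phase gradient of $\prod_\alpha(z-z_\alpha)^{k_\alpha}$, where the $z_\alpha$ are the vortices viewed as complex numbers, and applies a weak Poincar\'e lemma to the remainder; compare \cite[Chapter I]{BBH} and the introduction of \cite{Pet}. For infinitely many vortices the product must be replaced by a Weierstrass product, as is done for Aharonov--Bohm potentials in \cite{GS}.

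Our lifting needs only Fubini's theorem and calculus in one variable. It involves no limit, no selection or patching of curves, and no singular model field, and the vortices enter only through an integer-valued step function. Two old ideas lie behind it: the textbook proof of the Poincar\'e lemma, which integrates along the sides of a rectangle, and Dirac's observation \cite{Dir} that a string carrying an integer flux is invisible.

The passage from NLS to QHD is due to \cite{AM1,AM2}; see also \cite{Ant} for a proof without regularization. We include a direct verification, for which we claim no novelty. Thus, apart from basic facts on Sobolev spaces, the only result we quote is the classical well-posedness of NLS, which is also used in \cite{AMZ2}.

Section \ref{sect:prel} contains this background material. The lifting and both theorems are proved in Section \ref{sect:lift}.

\section{Notations and preliminaries}\label{sect:prel}

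Function spaces are over $\R^2$ unless a domain is indicated. We write $\d_j=\d_{x_j}$, $a\wedge b=a_1b_2-a_2b_1$ and $\|u\|_{H^1}^2=\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2$.

We use two standard facts about weak derivatives. First, for $u,w\in L^1_{loc}$, the identity $\d_ju=w$ holds in the sense of distributions if and only if, on almost every line parallel to the $x_j$-axis, $u$ agrees a.e. with a locally absolutely continuous function whose derivative is $w$; see \cite[Section 4.9]{EG}.

Second, let $\psi\in H^1$ be complex-valued, and put $\phi=\psi/|\psi|$ where $\psi\ne0$ and $\phi=1$ elsewhere. Then $\nabla\psi=0$ a.e. on $\{\psi=0\}$, and $|\psi|\in H^1$ with $\nabla|\psi|=\RE(\bar\phi\nabla\psi)$; see \cite[Theorems 6.17 and 6.19]{LL}. Following \cite{AM1}, we call
\[
\sqrt\rho=|\psi|,\qquad \Lambda=\IM(\bar\phi\nabla\psi)
\]
the \emph{state of $\psi$}. Thus $\nabla\psi=\phi\,(\nabla\sqrt\rho+i\Lambda)$ with $|\phi|=1$, and multiplying out gives
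\begin{equation}\label{eq:polar}
\begin{gathered}
\bar\psi\nabla\psi=\tfrac12\nabla\rho+iJ,\qquad \IM(\d_1\bar\psi\,\d_2\psi)=\nabla\sqrt\rho\wedge\Lambda,\\
\RE(\nabla\bar\psi\otimes\nabla\psi)=\nabla\sqrt\rho\otimes\nabla\sqrt\rho+\Lambda\otimes\Lambda .
\end{gathered}
\end{equation}
In particular $|\nabla\psi|^2=|\nabla\sqrt\rho|^2+|\Lambda|^2$.

The following theorem goes back to Ginibre--Velo \cite{GV} and Kato \cite{Kato}; see \cite[Chapters 4--6]{Caz}.

\begin{thm}\label{thm:NLS}
For every $\psi_0\in H^1(\R^2)$ the problem
\begin{equation}\label{eq:NLS}
i\d_t\psi=-\tfrac12\Delta\psi+|\psi|^{2(\gamma-1)}\psi,\qquad \psi(0)=\psi_0,
\end{equation}
has a unique solution $\psi\in C(\R;H^1)\cap C^1(\R;H^{-1})$. The integrals $\int|\psi|^2dx$ and $\int\frac12|\nabla\psi|^2+f(|\psi|^2)\,dx$ do not depend on $t$. If $\psi_0\in H^2$, then $\psi\in C(\R;H^2)\cap C^1(\R;L^2)$ and
\[
\|\psi(t)\|_{H^2}+\|\d_t\psi(t)\|_{L^2}\le C(T,\|\psi_0\|_{H^2}),\qquad 0\le t\le T.
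\]
\end{thm}

The right-hand side of the momentum equation in \eqref{eq:QHD} formally equals $\frac14\nabla\Delta\rho-\diver(\nabla\sqrt\rho\otimes\nabla\sqrt\rho)$. This leads to the notion of solution used in \cite{AM1,AMZ2}.

\begin{defn}\label{def:weak}
Let $\sqrt\rho\in L^2_{loc}([0,\infty);H^1_{loc})$, $\Lambda\in L^2_{loc}([0,\infty)\times\R^2)$ and $J=\sqrt\rho\Lambda$. The pair $(\rho,J)$ is a \emph{global weak solution} with data $(\rho_0,J_0)$ if the following conditions hold.
\begin{itemize}
\item[(i)] For all $\eta\in C_c^\infty([0,\infty)\times\R^2)$,
\[
\int_0^\infty\!\!\int\rho\,\d_t\eta+J\cdot\nabla\eta\,dxdt+\int\rho_0\,\eta(0)\,dx=0.
\]
\item[(ii)] For all $\zeta\in C_c^\infty([0,\infty)\times\R^2;\R^2)$,
\begin{multline*}
\int_0^\infty\!\!\int J\cdot\d_t\zeta+(\Lambda\otimes\Lambda+\nabla\sqrt\rho\otimes\nabla\sqrt\rho):\nabla\zeta+p(\rho)\diver\zeta\\
-\frac14\rho\,\Delta\diver\zeta\,dxdt+\int J_0\cdot\zeta(0)\,dx=0.
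\end{multline*}
\item[(iii)] For a.e. $t$, the generalized irrotationality condition $\nabla\wedge J=2\nabla\sqrt\rho\wedge\Lambda$ holds in the sense of distributions.
\end{itemize}
It has \emph{finite energy} if $M(t)\le M(0)<\infty$ and $E(t)\le E(0)<\infty$ for a.e. $t$.\footnote{The term $\frac14\rho\,\Delta\diver\zeta$ is misprinted with a plus sign in the definition in \cite{AMZ2}. The minus sign is the one dictated by \eqref{eq:QHD}, and the one used in Section 6 of that paper.}
\end{defn}

\begin{lem}\label{lem:mad}
Let $\psi$ be the solution in Theorem \ref{thm:NLS}. Then the state of $\psi(t)$ defines a global weak solution, whose data are given by the state of $\psi_0$. Its mass and energy are constant in time.
\end{lem}

\begin{proof}
Put $G=|\psi|^{2(\gamma-1)}\psi$. Since $H^1\subset L^{4\gamma-2}$, we have $G\in C(\R;L^2)$. Let $u$ and $G_\eps$ be the mollifications in $x$ of $\psi$ and $G$ at scale $\eps$. Then $u\in C^1(\R;H^k)$ for all $k$, and $i\d_tu=W:=-\frac12\Delta u+G_\eps$. Hence
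\[
\d_t|u|^2=2\IM(\bar uW),\qquad \d_t\IM(\bar u\nabla u)=2\RE(\bar W\nabla u)-\nabla\RE(\bar uW).
\]
We substitute $W$ and use the identities
\[
\bar u\Delta u=\diver(\bar u\nabla u)-|\nabla u|^2,\qquad \RE(\Delta\bar u\,\nabla u)=\diver\RE(\nabla\bar u\otimes\nabla u)-\tfrac12\nabla|\nabla u|^2 .
\]
With $j=\IM(\bar u\nabla u)$, this gives the first two of the equations
\begin{align*}
\d_t|u|^2+\diver j&=2\IM(\bar uG_\eps),\\
\d_tj+\diver\RE(\nabla\bar u\otimes\nabla u)-\tfrac14\nabla\Delta|u|^2&=2\RE(\bar G_\eps\nabla u)-\nabla\RE(\bar uG_\eps),\\
\nabla\wedge j&=2\IM(\d_1\bar u\,\d_2u);
\end{align*}
the third holds for every smooth $u$. Multiply by test functions and move the outer derivatives onto them. What remains are products of two factors among $u$, $\nabla u$ and $G_\eps$. As $\eps\to0$, these factors converge in $L^2$ to $\psi$, $\nabla\psi$ and $G$ for every $t$, with bounds that are locally uniform in $t$. So we may pass to the limit in every term, including those at $t=0$. In the limit,
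\[
\bar\psi G=\rho^\gamma,\qquad 2\RE(\bar G\nabla\psi)=2(\sqrt\rho)^{2\gamma-1}\nabla\sqrt\rho=\nabla f(\rho).
\]
The first two right-hand sides therefore become $0$ and $\nabla(f(\rho)-\rho^\gamma)=-\nabla p(\rho)$, and \eqref{eq:polar} yields (i)--(iii). Finally $e=\frac12|\nabla\psi|^2+f(|\psi|^2)$, so $M$ and $E$ are the conserved quantities of Theorem \ref{thm:NLS}.
\end{proof}

\section{Wave function lifting: two phases for one wave function}\label{sect:lift}

The whole construction rests on the following lemma, in which the density plays no role.

\begin{lem}\label{lem:phases}
If $v$ has quantized vorticity, then there are real functions $S_1,S_2\in L^1_{loc}$ satisfying \eqref{eq:phases}.
\end{lem}

\begin{proof}
For $c\in\R$ let $H_c(s)=\mathbf 1_{\{s>c\}}-\mathbf 1_{\{0>c\}}$. Then $H_c'=\delta_c$, and $H_c(s)=0$ for $|s|<|c|$. Write $x_{(\alpha)}=(a_\alpha,b_\alpha)$ and set
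\[
N(x)=\sum_{\alpha\in\mathcal A}k_\alpha H_{a_\alpha}(x_1)H_{b_\alpha}(x_2).
\]
On a square $(-R,R)^2$ only the finitely many vortices in that square contribute. So $N$ is integer-valued and locally bounded, and $2\pi\,\d_1\d_2N=\nabla\wedge v$. By Fubini's theorem the functions
\[
A_1(x)=\int_0^{x_1}v_1(s,x_2)\,ds,\qquad A_2(x)=\int_0^{x_2}v_2(x_1,s)\,ds
\]
are locally integrable, and $\d_jA_j=v_j$ for $j=1,2$. Hence $U=A_2-A_1-2\pi N$ satisfies
\[
\d_1\d_2U=\d_1v_2-\d_2v_1-\nabla\wedge v=0 .
\]
It follows that $U(x)=g_1(x_2)-g_2(x_1)$ a.e., with $g_1,g_2\in L^1_{loc}(\R)$. The functions $S_1=A_1+g_1(x_2)$ and $S_2=A_2+g_2(x_1)$ then satisfy $\d_jS_j=v_j$ and $S_2-S_1=2\pi N$, as required.

For completeness we recall why $U$ splits in this way. Fix $\chi\in C_c^\infty(\R)$ with $\int\chi=1$. For $\eta_1,\eta_2\in C_c^\infty(\R)$, each $\eta_j-\chi\int\eta_j$ is the derivative of a test function, so $U$ annihilates their tensor product. Since $\eta_1$ and $\eta_2$ are arbitrary, for a.e. $x$ we have
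\[
U(x)=\int U(s,x_2)\chi(s)\,ds+\int U(x_1,s)\chi(s)\,ds-\int_{\R^2} U\,\chi\otimes\chi .\qedhere
\]
\end{proof}

\begin{rem}
For the single vortex $v=(-x_2,x_1)/|x|^2$, one may take for $S_1$ and $S_2$ the polar angle with values in $(0,2\pi)$ and in $(\frac\pi2,\frac{5\pi}2)$ respectively. The cut of $S_1$ is horizontal, so $\d_1$ does not see it. The cut of $S_2$ is vertical, so $\d_2$ does not see it.
\end{rem}

\begin{prop}\label{prop:lift}
Let $(\sqrt\rho,\Lambda)\in H^1\times L^2$ with $\Lambda=\sqrt\rho\,v$, where $v$ has quantized vorticity. Then $(\sqrt\rho,\Lambda)$ is the state of some $\psi\in H^1$.
\end{prop}

\begin{proof}
With the phases of Lemma \ref{lem:phases}, define
\[
\psi=\sqrt\rho\,e^{iS_1}=\sqrt\rho\,e^{iS_2}\in L^2 .
\]
Fix $j\in\{1,2\}$. On almost every line parallel to the $x_j$-axis, both $\sqrt\rho$ and $S_j$ have locally absolutely continuous representatives. The product and chain rules in one variable give
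\[
\d_j\psi=(\d_j\sqrt\rho+i\sqrt\rho\,v_j)\,e^{iS_j}=(\d_j\sqrt\rho+i\Lambda_j)\,e^{iS_1}.
\]
The right-hand side belongs to $L^2$, so it is the weak derivative and $\psi\in H^1$. Clearly $|\psi|=\sqrt\rho$. On $\{\rho>0\}$ we have $\phi=e^{iS_1}$, hence $\IM(\bar\phi\nabla\psi)=\Lambda$. On $\{\rho=0\}$ both sides of this identity vanish a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
By Proposition \ref{prop:lift}, $(\sqrt{\rho_0},\Lambda_0)$ is the state of some $\psi_0\in H^1$. Let $\psi$ solve \eqref{eq:NLS}. By Lemma \ref{lem:mad}, its state is a global weak solution with the prescribed data and with constant mass and energy. Since $H^1\subset L^{2\gamma}$,
\[
\|\sqrt\rho(t)\|_{H^1}^2+\|\Lambda(t)\|_{L^2}^2\le M(0)+2E(0)\le M_1^2+CM_1^{2\gamma}.\qedhere
\]
\end{proof}

\subsection{Extension to regular data}

We compute $\Delta\psi_0$ away from the vacuum and then use the classical fact that points in the plane are removable for $H^1$ functions. This replaces the truncations and difference quotients of \cite{AMZ2}.

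\begin{prop}\label{prop:lift2}
Under the hypotheses of Theorem \ref{thm:glob2}, the wave function $\psi_0$ given by Proposition \ref{prop:lift} belongs to $H^2$, and $\|\psi_0\|_{H^2}\le C(M_1+M_2)$.
\end{prop}

\begin{proof}
We drop the index $0$ and put $\Omega=\R^2\setminus V$. If $w\in H^1_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$, $X\in L^2_{loc}(\Omega)$ and $\diver X\in L^1_{loc}(\Omega)$, then
\[
\diver(wX)=w\diver X+\nabla w\cdot X\quad\text{in }\Omega,
\]
as one sees by mollifying $w$. On compact subsets of $\Omega$ the density is bounded above and away from zero. We may therefore take $w=1/\bar\psi$ and $X=\bar\psi\nabla\psi=\frac12\nabla\rho+iJ$, and also $w=1/\sqrt\rho$ and $X=\frac12\nabla\rho$. This gives, in $\Omega$,
\[
\Delta\psi=\frac{\frac12\Delta\rho+i\diver J-|\nabla\psi|^2}{\bar\psi},\qquad \Delta\sqrt\rho=\frac{\frac12\Delta\rho-|\nabla\sqrt\rho|^2}{\sqrt\rho}.
\]
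Combining the two formulas, we find that in $\Omega$
\[
\Delta\psi=F:=\Big(\Delta\sqrt\rho-\frac{|\Lambda|^2}{\sqrt\rho}+i\,\frac{\diver J}{\sqrt\rho}\Big)\phi ,
\]
and $\|F\|_{L^2}\le M_2$ by \eqref{eq:M2}.

Now let $\eta$ be a test function whose support meets $V$ in a single point $z$. Take $\theta\in C_c^\infty(B_1(0))$ equal to $1$ near the origin, and set $\eta_\eps(x)=\eta(x)\theta((x-z)/\eps)$. Then $\eta-\eta_\eps\in C_c^\infty(\Omega)$, and $\|\eta_\eps\|_{H^1}$ stays bounded as $\eps\to0$ because the dimension is two. Hence
\begin{align*}
\Big|\int\nabla\psi\cdot\nabla\eta+F\eta\,dx\Big|&=\Big|\int\nabla\psi\cdot\nabla\eta_\eps+F\eta_\eps\,dx\Big|\\
&\le C\big(\|\nabla\psi\|_{L^2(B_\eps(z))}+\|F\|_{L^2(B_\eps(z))}\big)\longrightarrow0 .
\end{align*}
By a partition of unity, $\Delta\psi=F$ in all of $\R^2$. Plancherel's theorem then gives $\|\psi\|_{H^2}\le C(\|\psi\|_{L^2}+\|F\|_{L^2})$.
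\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob2}]
By Proposition \ref{prop:lift2} and Theorem \ref{thm:NLS}, the norms $\|\psi\|_{H^2}$ and $\|\d_t\psi\|_{L^2}$ are at most $C(T,M_1,M_2)$ on $[0,T]$. Set
\[
\lambda=\RE(i\bar\phi\,\d_t\psi)\,\mathbf 1_{\{\rho>0\}} .
\]
Both $|\lambda|$ and $|\d_t\sqrt\rho|$ are at most $|\d_t\psi|$ a.e. By \eqref{eq:NLS},
\[
\sqrt\rho\,\lambda=-\tfrac12\RE(\bar\psi\Delta\psi)+\rho^\gamma=-\tfrac14\Delta\rho+\tfrac12|\nabla\psi|^2+f(\rho)+p(\rho),
\]
which is \eqref{eq:lambda}. Since $H^2\subset L^\infty\cap W^{1,4}$, the product $\bar\psi\nabla\psi=\frac12\nabla\rho+iJ$ is bounded in $H^1$. Together with $\|\rho\|_{L^2}=\|\psi\|_{L^4}^2$, this gives the bounds on $\rho$ and $J$. Finally, $\sqrt e$ is the Euclidean length of the vector $(\nabla\psi/\sqrt2,\,|\psi|^\gamma/\sqrt\gamma)$. Therefore
\[
|\nabla\sqrt e|\le C\big(|\nabla^2\psi|+|\psi|^{\gamma-1}|\nabla\psi|\big),
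\]
which is bounded in $L^2$, while $\|\sqrt e\|_{L^2}^2=E(0)$.
\end{proof}

\end{document}
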